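\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\def\i{^{-1}}
\def\ge{\geqslant}
\def\le{\leqslant}
\def\<{\langle}
\def\>{\rangle}
\def\a{\alpha}
\def\b{\beta}
\def\G{\Gamma}
\def\s{\sigma}
\def\t{\tau}
\def\th{\theta}
\def\l{\lambda}
\def\ZZ{\mathbb Z}
\def\RR{\mathbb R}
\def\kk{\mathbf k}
\def\aff{\mathrm{aff}}
\def\ch{\mathcal H}
\def\tch{\tilde{\mathcal H}}
\def\tW{\tilde W}
\def\fH{\mathfrak H}
\def\subset{\subseteq}
\DeclareMathOperator{\Tr}{Tr}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Rigid and supersingular representations]
{Rigid and supersingular representations of pro-$p$ Hecke algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
He and Nie characterized the supersingular virtual representations of an affine
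pro-$p$ Hecke algebra by the vanishing of their traces on a part of the
cocenter. We give an elementary proof of this criterion, together with the
classification of the supersingular representations and the basis of the
Grothendieck group on which the criterion rests. We use neither the reduction
to minimal length elements nor the Bernstein relations.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection{}
The pro-$p$ Iwahori invariants of a mod-$p$ representation of a $p$-adic group
form a module over a Hecke algebra with parameter $q=0$. Algebras of this kind
can be defined from combinatorial data alone, over an algebraically closed
field $\kk$ of any characteristic. They are called affine pro-$p$ Hecke
algebras. Let $\tch$ be one of them, and let $R(\tch)$ be the Grothendieck
group of its finite dimensional modules.

When $\tch$ comes from a $p$-adic group, Ollivier \cite{O14} and Vign\'eras
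\cite{V17} classified the simple supersingular modules, and Abe \cite{A}
described all simple modules in terms of them. These works rely on the
Bernstein presentation and on the structure of the center.

\subsection{}
He and Nie treated affine $0$-Hecke algebras in \cite{HN15} and arbitrary
$\tch$ in \cite{HN}. They proved the following criterion
\cite[Theorems 0.3 and 7.8]{HN}. The notation is explained in \S\ref{defs} and
\S\ref{chars}.

\begin{thm}\label{A}
For a virtual representation $M \in R(\tch)_\kk$, the following are equivalent.

(1) $M$ is supersingular.

(2) The trace of $M$ vanishes on the non-supersingular part
$\overline{\tch}^{nss}$ of the cocenter.

(3) $M$ is a linear combination of modules $I(\Xi, V)$ for which both $\G_\Xi$
and $\G'_\Xi$ generate finite groups.
\end{thm}

They deduced it from a description of $R(\tch)$ by induced modules
\cite[Theorems 0.2 and 7.1]{HN}. These modules are defined in \S\ref{induced}.

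\begin{thm}\label{B}
The modules $\pi_{J, \G, \Xi, V}$, with parameters taken up to conjugacy, form
a $\ZZ$-basis of $R(\tch)$, and hence a $\kk$-basis of $R(\tch)_\kk$.
\end{thm}

The proofs in \cite{HN} control the characters of the induced modules on a
spanning set of the cocenter. This requires the reduction to minimal length
elements and their standard representatives \cite{HN14}, the classification of
cyclic-shift classes \cite{He}, and a formula for the powers of $T_w$ modulo
commutators. The parabolic subalgebras are constructed by a computation with
Bernstein--Lusztig type relations.

\subsection{}
We prove both theorems, in the same generality, without any of these tools.
Apart from the definitions, we use only the basic geometry of alcoves and the
linear independence of irreducible characters. In particular, we never need to
know a spanning set of the cocenter.

Call a module \emph{rigid} if it is killed by $T_w$ for all sufficiently long
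$w$. The argument rests on three observations.

First, a long element has a high power of a fundamental translation as a
length-additive factor. So rigidity means that finitely many commuting
operators $\th_s$ are nilpotent. Sorting the simple modules by the behavior of
the $\th_s$ gives Theorem \ref{B}, with no use of traces.

Second, a simple module is supersingular exactly when it is rigid and stays
rigid after twisting by the involution $\iota$. One direction is immediate from
the first observation. For the other, we exhibit a linear function that
strictly decreases along a walk in a finite Weyl group orbit.

Third, to detect a non-rigid constituent, we need only one suitable minimal
length element with nonzero trace. We write it down: it is a twisted Coxeter
element times a translation.

\subsection{}
Several ingredients come from earlier work. Finding a character of the affine
subalgebra in a module killed by the long $T_w$ is the idea of Ollivier's
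\cite[Proposition 5.11]{O14}, and the Clifford theory that follows it is as in
\cite{V17}. Formula \eqref{walk} is the alcove walk expression of \cite{G} and
\cite{V16}. The statement of Lemma \ref{embed} is in \cite{A}, \cite{V15} and
\cite{HN}, and the decomposition \eqref{dec} is due to Ollivier \cite{O10} and
Vign\'eras \cite{V15}. The functors $M \mapsto M_J$ and their values on induced
modules appear in \cite[\S 6]{HN}. We use them in the manner of the Langlands
classification (compare \cite{E}). Lemma \ref{cox} adapts classical arguments
of Carter \cite{C} and Springer \cite{S}. All of these are proved below.

\subsection{}
Section 1 fixes the notation. Rigid modules are classified in section 2, and
supersingular ones in section 3. Section 4 contains the proof of Theorem
\ref{B}, and section 5 completes the proof of Theorem \ref{A}.

\section{Preliminary}

\subsection{}\label{alcoves}
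Fix a reduced based root datum $(X, R, Y, R^\vee, F_0)$, with positive roots
$R^+$, dominant weights $X^+$ and Weyl group $(W_0, S_0)$. Equip
$X_\RR=X \otimes \RR$ with a $W_0$-invariant inner product $(\,,)$. The group
$\tW=X \rtimes W_0$ acts on $X_\RR$ by affine maps, and $\bar w \in W_0$
denotes the linear part of $w$. Let $\fH$ be the set of hyperplanes
$H_{\a, k}=\{v; \<v, \a^\vee\>=k\}$ with $\a \in R^+$ and $k \in \ZZ$. For an
alcove $C$, let $k_\a(C)$ be the integer part of $\<v, \a^\vee\>$ for
$v \in C$. The base alcove $C_0$ has $k_\a(C_0)=0$ for all $\a \in R^+$. The
length
\begin{equation}\label{length}
\ell(w)=\sum_{\a \in R^+} |k_\a(w C_0)|
\end{equation}
counts the hyperplanes separating $C_0$ from $w C_0$. We have
$\tW=W_\aff \rtimes \Omega$. Here $W_\aff$ is generated by the set $S_\aff$ of
reflections in the walls of $C_0$, and the stabilizer $\Omega \cong X/\ZZ R$ of
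$C_0$ is abelian.

For $s \in S_\aff$, let $a_s=\<-, \a_s^\vee\>+\text{const}$, with $\a_s \in R$,
be the affine function that vanishes on the wall of $s$ and is positive on
$C_0$. We write $s w>w$ for $\ell(s w)>\ell(w)$. This holds if and only if
$a_s>0$ on $w C_0$. Similarly, $w s<w$ if and only if the wall between $w C_0$
and $w s C_0$ separates $C_0$ from $w C_0$.

A subset $\G \subset S_\aff$ is \emph{spherical} if the group $W_\G$ it
generates is finite. In that case the roots $\a_s$, $s \in \G$, are linearly
independent, and the closure of $C_0$ contains a point $p_\G$ such that
$a_s(p_\G)=0$ for $s \in \G$ and $a_s(p_\G)>0$ for $s \notin \G$.

The Newton point $\nu_w$ of $w \in \tW$ is defined by the condition that
$w^{\sharp W_0}$ is the translation by $\sharp W_0 \cdot \nu_w$. It is
\emph{central} if it pairs to zero with all coroots. By \eqref{length}, this
happens if and only if the powers of $w$ have bounded length.

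\subsection{}
Let $\tW(1)$ be an extension of $\tW$ by a finite abelian group $Z$, and write
$D(1)$ for the preimage of $D \subset \tW$. The notation of \S\ref{alcoves} is
applied to $\tW(1)$ through the projection. For each lift $t$ of a reflection,
fix $c_t \in \kk[Z]$, subject to $c_{w t w\i}=w c_t w\i$ and $c_{t z}=c_t z$
for $w \in \tW(1)$ and $z \in Z$.

Vign\'eras' generic algebra $\tch_q$ \cite{V16} is free over $\kk[q]$ with
basis $(T_w)_{w \in \tW(1)}$. Its relations are $T_w T_{w'}=T_{w w'}$ when the
lengths add, and $T_s^2=q T_{s^2}+c_s T_s$ for $s \in S_\aff(1)$, where
$z \in Z$ is identified with $T_z$. The \emph{affine pro-$p$ Hecke algebra} is
$\tch=\tch_q/q \tch_q$. In $\tch$ the relations give
\begin{equation}\label{mult}
T_s T_w=c_s T_w \ \text{ if } s w<w, \qquad
T_w T_s=c_{w s w\i} T_w \ \text{ if } w s<w.
\end{equation}
Let $\ch$ be the subalgebra with basis $(T_w)_{w \in W_\aff(1)}$.

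Modules are finite dimensional left modules. An element of
$R(\tch)_\kk=R(\tch) \otimes \kk$ is a linear combination of simple modules,
and its \emph{constituents} are those with nonzero coefficient.

\subsection{}\label{defs}
In $\tch_q[q\i]$ we have $q T_{s\i}\i=T_s-c_s$. Following \cite{V05} and
\cite{HN}, put
\[
\iota(T_w)=(-q)^{\ell(w)} T_{w\i}\i, \qquad
E_w=q^{\frac12(\ell(w)+\ell(\mu)-\ell(w \mu))} \, T_{w \mu} T_\mu\i,
\]
where $\mu \in X^+(1)$ is any element with $w \mu \in W_0(1) X^+(1)$. Then
$\iota$ is an involutive automorphism of $\tch_q$, and $E_w \in \tch_q$ does
not depend on $\mu$. We keep the same notation in $\tch$, and write
${}^\iota M$ for the twist of $M$ by $\iota$. Note that $\iota(T_s)=c_s-T_s$.
For $\l \in X^+(1)$, the choices $\mu=1$ and $\mu=\l$ give
\begin{equation}\label{Elambda}
E_\l=T_\l, \qquad E_{\l\i}=\pm \iota(T_{\l\i}).
\end{equation}

A simple module is \emph{supersingular} if it is killed by $E_w$ for
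$\ell(w) \gg 0$. A virtual module is supersingular if its constituents are.

Let $\tW(1)_{\min}$ consist of the elements that have minimal length among
their conjugates. In the cocenter $\overline{\tch}=\tch/[\tch, \tch]$, let
$\overline{\tch}^{nrig}$ be the span of the $T_w$ with $w \in \tW(1)_{\min}$
and $\nu_w$ not central. The non-supersingular part of the cocenter is
$\overline{\tch}^{nss}=\overline{\tch}^{nrig}+\iota(\overline{\tch}^{nrig})$.

\subsection{}\label{levi}
A subset $J \subset S_0$ determines a root datum $(X, R_J, Y, R_J^\vee)$, with
extended affine Weyl group $\tW_J=X \rtimes W_J$. We denote the corresponding
objects by $\fH_J$, $C_J$, $\ell_J$, $J_\aff$ and $\Omega_J$. The group
$\tW_J(1)$ and the restriction of $c$ define algebras $\ch_J \subset \tch_J$,
with basis elements $T^J_w$. Every result on $\tch$ applies to $\tch_J$.

For each $s \in S_0$, choose $\l_s \in X^+(1)$ with
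\[
\<\l_s, \a_s^\vee\>>0, \qquad
\<\l_s, \a_{s'}^\vee\>=0 \ \text{ for } s' \in S_0 \smallsetminus \{s\}.
\]
Conjugation by $\l_s$ on $\tW_{S_0 \smallsetminus \{s\}}(1)$ is trivial modulo
$Z$. This group is finitely generated, so it has only finitely many such
automorphisms. After passing to a power, we may therefore assume that $\l_s$ is
central in it. In particular, the $\l_s$ commute. Lengths add on $X^+(1)$, so
the elements $\th_s=T_{\l_s}$ commute as well. Set
\[
\l_J=\prod_{s \in S_0 \smallsetminus J} \l_s, \qquad
\th_J=T_{\l_J}=\prod_{s \in S_0 \smallsetminus J} \th_s.
\]
Then $\l_J$ is central in $\tW_J(1)$, $\ell_J(\l_J)=0$, and
$\<\l_J, \a^\vee\>>0$ for $\a \in R^+ \smallsetminus R_J$. Note that
$(\l_s)_{s \in J}$ is a family of the same kind for the root datum of $J$.

\section{Rigid representations}

\subsection{}
An $\tch$-module $M$ is \emph{rigid} if $T_w M=0$ for $\ell(w) \gg 0$. In
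\cite{HN} rigidity is defined by a condition on traces. Theorem \ref{trace}
will show that the two notions agree for simple modules.

\begin{lem}\label{test}
For an $\tch$-module $M$, the following are equivalent.

(1) $M$ is rigid.

(2) $T_{\l_s}$ is nilpotent on $M$ for all $s \in S_0$.

(3) $T_{\l_s\i}$ is nilpotent on $M$ for all $s \in S_0$.
\end{lem}

\begin{proof}
We have $\ell(\l_s^{\pm n})=n \ell(\l_s) \ge n$ and
$(T_{\l_s^{\pm 1}})^n=T_{\l_s^{\pm n}}$, so (1) implies (2) and (3).

For the converse, fix $n$. Write $w=u y$, where $u \in W_0(1)$ and $y$ has
minimal length in $W_0(1) w$. The lengths add, and $y C_0$ lies in the dominant
chamber. If $\ell(w)$ is large enough, then
$k_{\a_s}(y C_0) \ge n \<\l_s, \a_s^\vee\>$ for some $s \in S_0$. Put
$y'=\l_s^{-n} y$. The alcove $y' C_0$ is still dominant, so \eqref{length}
gives $\ell(y)=\ell(\l_s^n)+\ell(y')$. Hence
\[
T_w=T_u (T_{\l_s})^n T_{y'}, \qquad
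T_{w\i}=T_{{y'}\i} (T_{\l_s\i})^n T_{u\i}.
\]
Taking $n=\dim M$, we see that each of (2) and (3) implies (1).
\end{proof}

\subsection{}\label{chars}
Let $\Xi: \ch \to \kk$ be a character, that is, an algebra homomorphism. For
$s \in S_\aff(1)$, the value $\Xi(T_s)$ is $0$ or $\Xi(c_s)$. Define disjoint
subsets of $S_\aff$ by
\[
\G_\Xi=\{s; \Xi(T_s) \neq 0\}, \qquad
\G'_\Xi=\G_{\Xi \circ \iota}=\{s \notin \G_\Xi; \Xi(c_s) \neq 0\}.
\]
The conditions do not depend on the lift of $s$. A character is determined by
$\G_\Xi$ and $\Xi|_Z$, so there are finitely many characters. For
$u \in W_\aff(1)$, a reduced expression shows that
\begin{equation}\label{support}
\Xi(T_u) \neq 0 \iff u \in W_{\G_\Xi}(1).
\end{equation}

Let $M^\Xi$ be the $\Xi$-eigenspace of $\ch$ in an $\tch$-module $M$. We say
that $\Xi$ \emph{occurs} in $M$ if $M^\Xi \neq 0$. The group $\Omega(1)$ acts
on characters by conjugation, compatibly with $\G_\Xi$ and $\G'_\Xi$, and
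$T_\t M^\Xi=M^{{}^\t \Xi}$ for $\t \in \Omega(1)$. Since $T_\t$ is invertible,
\eqref{support} implies:

(a) \emph{If $M=\bigoplus_\Xi M^\Xi$, then $M$ is rigid if and only if $\G_\Xi$
is spherical for every $\Xi$ that occurs in $M$.}

Let $\Omega(\Xi) \subset \Omega(1)$ be the stabilizer of $\Xi$. A pair
$(\Xi, V)$ is \emph{permissible} if $V$ is an irreducible representation of
$\Omega(\Xi)$ on which $Z$ acts through $\Xi$. The elements $T_{u \t}$ with
$u \in W_\aff(1)$ and $\t \in \Omega(\Xi)$ span a subalgebra $\tch(\Xi)$. It
acts on $V$ by $T_{u \t} v=\Xi(T_u) \t v$. Put
\[
I(\Xi, V)=\tch \otimes_{\tch(\Xi)} V
=\bigoplus_{\t \in \Omega(1)/\Omega(\Xi)} T_\t \otimes V.
\]
The summand $T_\t \otimes V$ is the ${}^\t \Xi$-eigenspace.

\begin{prop}\label{rigid}
The map $(\Xi, V) \mapsto I(\Xi, V)$ is a bijection from the
$\Omega(1)$-conjugacy classes of permissible pairs with $\G_\Xi$ spherical to
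the isomorphism classes of simple rigid modules. Its inverse sends $L$ to
$(\Xi, L^\Xi)$, for any $\Xi$ that occurs in $L$.
\end{prop}

\begin{proof}
A nonzero submodule of $I(\Xi, V)$ meets some eigenspace. Applying a suitable
$T_\t$, we see that it meets $1 \otimes V$, so it contains $1 \otimes V$ and is
the whole module. Thus $I(\Xi, V)$ is simple. Its eigenspaces recover the
conjugacy class of $(\Xi, V)$. By (a), it is rigid if and only if $\G_\Xi$ is
spherical.

If $\Xi$ occurs in a simple module $L$, then any irreducible
$\Omega(\Xi)$-submodule $V \subset L^\Xi$ gives a nonzero map
$I(\Xi, V) \to L$, which must be an isomorphism. In particular, conjugate pairs
give isomorphic modules.

It remains to find a character in a simple rigid module $L$. Take
$w \in W_\aff(1)$ of maximal length with $T_w L \neq 0$. The space $T_w L$ is
stable under $Z$, so it contains a $Z$-eigenvector $m$. Let $s \in S_\aff(1)$.
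If $s w>w$, then $T_s m=0$ by maximality. If $s w<w$, then $T_s m=c_s m$ by
\eqref{mult}. Hence the line $\kk m$ is stable under $\ch$.
\end{proof}

\section{Supersingular representations}

\begin{thm}\label{ss}
For a simple $\tch$-module $L$, the following are equivalent.

(1) $L$ is supersingular.

(2) $L$ and ${}^\iota L$ are rigid.

(3) $L \cong I(\Xi, V)$, where $\G_\Xi$ and $\G'_\Xi$ are spherical.

(4) $E_w L=0$ whenever $\ell(w) \ge \sharp W_0$.
\end{thm}

\subsection{}
We first factor $E_w$. Let $w=s_n \cdots s_1 \t$ with $n=\ell(w)$,
$s_i \in S_\aff(1)$ and $\t \in \Omega(1)$. Take $\mu \in X^+(1)$ far from all
walls of the dominant chamber. Set $w_i=s_i \cdots s_1 \t$ and
$\mu_i=\bar w_i(\mu) \in X$. Since $w_{i-1} \mu C_0=\mu_{i-1}+w_{i-1} C_0$, we
have $w_i \mu>w_{i-1} \mu$ if and only if $\<\mu_{i-1}, \a_{s_i}^\vee\>>0$.

In that case $T_{w_i \mu}=T_{s_i} T_{w_{i-1} \mu}$, and the exponents of $q$ in
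the definitions of $E_{w_{i-1}}$ and $E_{w_i}$ are equal. Otherwise
$T_{w_i \mu}=q\i (T_{s_i}-c_{s_i}) T_{w_{i-1} \mu}$, and the exponent goes up
by one. As $E_\t=T_\t$, we obtain
\begin{equation}\label{walk}
E_w=e_n \cdots e_1 T_\t, \qquad
e_i=\begin{cases}
T_{s_i}, & \text{if } \<\mu_{i-1}, \a_{s_i}^\vee\>>0; \\
T_{s_i}-c_{s_i}, & \text{if } \<\mu_{i-1}, \a_{s_i}^\vee\><0.
\end{cases}
\end{equation}

\subsection{Proof of Theorem \ref{ss}}
The implication (1) $\Rightarrow$ (2) follows from \eqref{Elambda}, applied to
the powers of $\l_s$, and Lemma \ref{test}. The implication (2) $\Rightarrow$
(3) follows from Proposition \ref{rigid} for $L$ and \S\ref{chars}(a) for
${}^\iota L$. Clearly (4) $\Rightarrow$ (1).

Assume (3), and let $E_w L \neq 0$. The $\ch$-module $L$ is a sum of conjugates
of $\Xi$. After replacing $\Xi$ by one of them, we have $\Xi(e_i) \neq 0$ for
every factor in \eqref{walk}. Thus $s_i \in \G_\Xi(1)$ when
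$\<\mu_{i-1}, \a_{s_i}^\vee\>$ is positive, and $s_i \in \G'_\Xi(1)$ when it is
negative.

Put $v=p_{\G'_\Xi}-p_{\G_\Xi}$. The number
$\<v, \a_s^\vee\>=a_s(p_{\G'_\Xi})-a_s(p_{\G_\Xi})$ is positive for
$s \in \G_\Xi$ and negative for $s \in \G'_\Xi$, and $(\a_s, v)$ has the same
sign. Therefore
\[
(\mu_{i-1}, v)-(\mu_i, v)=\<\mu_{i-1}, \a_{s_i}^\vee\> \, (\a_{s_i}, v)>0
\qquad (1 \le i \le n).
\]
So $\mu_0, \dots, \mu_n$ are distinct points of one $W_0$-orbit, and
$n<\sharp W_0$. This proves (4). \qed

\section{Parabolic algebras and the Grothendieck group}

\subsection{}
Let $J \subset S_0$. The group $W_J$ permutes $R^+ \smallsetminus R_J$. So if
$x \in \tW_J$ has translation part $\l=x(0)$, then
$k_\a(x C_0)=\<\l, \a^\vee\>$ for $\a \in R^+ \smallsetminus R_J$. Call an
alcove $C$ \emph{$J$-positive} if $k_\a(C) \ge 0$ for all these $\a$. Let
$\tW_J^+$ be the set of $x \in \tW_J$ such that $x C_0$ is $J$-positive, and
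let $\tch_J^+$ be the span of the $T^J_x$ with $x \in \tW_J^+(1)$. The next
lemma is needed to define the induced modules.

\begin{lem}\label{embed}
The space $\tch_J^+$ is a subalgebra of $\tch_J$, and $T^J_x \mapsto T_x$
embeds it as a subalgebra of $\tch$.
\end{lem}

\begin{proof}
Let $x, y \in \tW_J^+(1)$. We compute $T_x T_y$ and $T^J_x T^J_y$ along the
same gallery. Write $y=s_1 \cdots s_n \t$ with $n=\ell(y)$ and
$\t \in \Omega(1)$, and put $y_i=s_1 \cdots s_i$. Then $r_i=y_i y_{i-1}\i$
lifts the reflection in the wall $H_i$ between $y_{i-1} C_0$ and $y_i C_0$. The
$H_i$ are distinct and separate $C_0$ from $y C_0$. Put $z_0=1$, and let
$z_i=r_i z_{i-1}$ if $H_i \in \fH_J$ and $z_i=z_{i-1}$ otherwise. Then
$y_i C_0 \subset z_i C_J$.

Starting from $x_0=x$ and $b_0=1$, we construct $x_i \in \tW_J(1)$ and
$b_i \in \kk[Z]$ such that
\[
T_x T_{y_i}=b_i T_{x_i y_i}, \qquad T^J_x T^J_{z_i}=b_i T^J_{x_i z_i}, \qquad
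x_i y_i C_0 \text{ is $J$-positive}.
\]
Suppose this is done for $i-1$, and write $g=x_{i-1}$.

Assume first that $H_i=H_{\a, k}$ with $\a \in R^+ \smallsetminus R_J$. As
$y C_0$ is $J$-positive, the step from $y_{i-1} C_0$ to $y_i C_0$ raises
$k_\a$. So the step from $g y_{i-1} C_0$ to $g y_i C_0$ raises $k_\b$, where
$\b=\bar g(\a) \in R^+ \smallsetminus R_J$. Since $k_\b$ was nonnegative, the
length goes up and the new alcove is $J$-positive. Take $x_i=g$ and
$b_i=b_{i-1}$.

Now assume that $H_i \in \fH_J$. It is a wall of $z_{i-1} C_J$ that has not
been crossed before, so $T^J_{z_i}=T^J_{z_{i-1}} T^J_t$ with
$t=z_{i-1}\i r_i z_{i-1} \in J_\aff(1)$. We must multiply $T_{g y_{i-1}}$ by
$T_{s_i}$ and $T^J_{g z_{i-1}}$ by $T^J_t$. The hyperplane $g H_i \in \fH_J$
separates $C_0$ from $g y_{i-1} C_0$ if and only if it separates $C_J$ from
$g z_{i-1} C_J$. If it does not, both lengths go up, and we take $x_i=g$ and
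$b_i=b_{i-1}$. If it does, \eqref{mult} produces the same factor in both
algebras, and we take $x_i=g r_i\i$ and $b_i=b_{i-1} c_{g r_i g\i}$. In either
case no hyperplane outside $\fH_J$ is crossed, so $J$-positivity is kept.

Finally, $y C_0 \subset z_n C_J$ gives $z_n\i y \in \Omega_J(1)$. Multiplying
on the right by $T_\t$ and by $T^J_{z_n\i y}$ respectively, we get
$T_x T_y=b_n T_{x_n y}$ and $T^J_x T^J_y=b_n T^J_{x_n y}$, with
$x_n y \in \tW_J^+(1)$.
\end{proof}

\subsection{}\label{induced}
We regard $\tch_J^+$ as a subalgebra of both $\tch$ and $\tch_J$. It contains
every $\th_s$. The element $\th_J=T^J_{\l_J}$ is central and invertible in
$\tch_J$. For $x \in \tW_J(1)$ we have $x \l_J^n \in \tW_J^+(1)$ when
$n \gg 0$. Hence
\[
\tch_J=\tch_J^+[\th_J\i].
\]

An $\tch$-module $M$ is the direct sum of two $\tch_J^+$-submodules: one on
which $\th_J$ is nilpotent, and $M_J=\bigcap_n \th_J^n M$, on which $\th_J$ is
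invertible. Thus $M \mapsto M_J$ is an exact functor to $\tch_J$-modules. Note
that $M_{S_0}=M$.

In the other direction, for an $\tch_J$-module $\s$, put
\[
\pi(J, \s)=\tch \otimes_{\tch_J^+} \s.
\]
If $\s=I(\Xi, V)$ is a simple rigid $\tch_J$-module and $\G=\G_\Xi$, we denote
this module by $\pi_{J, \G, \Xi, V}$. The triple $(\G, \Xi, V)$ is taken up to
$\Omega_J(1)$-conjugacy.

\begin{rmk}
This is the family of \cite[\S 6.2]{HN}. There $\Xi$ is recorded by its
restriction to the span of the $T^J_u$, $u \in W_\G(1)$, and is then extended
by zero. Nothing changes, because of \eqref{support} and because the remaining
$T^J_u$ span an ideal of $\ch_J$. Also, the induction defining $I(\Xi, V)$ is
carried out there in two stages, through the stabilizer of $\G$.
\end{rmk}

The following theorem is a more precise form of Theorem \ref{B}.

\begin{thm}\label{simple}
Let $(J, \s)$ run over the pairs in which $J \subset S_0$ and $\s$ is a simple
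rigid $\tch_J$-module, taken up to isomorphism.

(1) The module $\pi(J, \s)$ has exactly one composition factor $L=L(J, \s)$
with $L_J \neq 0$, and it has multiplicity one. Moreover $L_J \cong \s$, and
$L_K=0$ unless $K \supseteq J$.

(2) Each simple $\tch$-module is isomorphic to $L(J, \s)$ for a unique pair
$(J, \s)$.

(3) The other composition factors of $\pi(J, \s)$ have the form $L(K, \s')$
with $K \supsetneq J$.
\end{thm}

\begin{lem}\label{ind}
Let $\s$ be a rigid $\tch_J$-module and $\pi=\pi(J, \s)$. Then $\pi$ is finite
dimensional, $\pi_J \cong \s$, and $\pi_K=0$ unless $K \supseteq J$.
\end{lem}

\begin{proof}
Choose a set $D \subset W_0(1)$ of lifts of the minimal representatives of
$W_0/W_J$, with $1 \in D$. Let $d \in D$ and $x \in \tW_J^+(1)$. A hyperplane
separating $C_0$ from $d\i C_0$ has the form $H_{\a, 0}$ with
$\a \in R^+ \smallsetminus R_J$, so it does not separate $C_0$ from $x C_0$.
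Hence $T_d T_x=T_{d x}$, and $F=\bigoplus_{d \in D} T_d \tch_J^+$ is a free
right $\tch_J^+$-submodule of $\tch$.

Let $w \in \tW(1)$. Apply the factors of a reduced expression of $T_w$ to
$T_{\l_J^n}$ one at a time. By \eqref{mult}, $T_w \th_J^n$ is a linear
combination of elements $T_{w' \l_J^n}$, with $w'$ in a finite set independent
of $n$. Each $w'$ lies in $D \, \tW_J(1)$, so $T_w \th_J^n \in F$ for
$n \gg 0$. Thus the inclusion $F \subset \tch$ becomes an isomorphism once the
central element $\th_J$ of $\tch_J^+$ is inverted. It follows that
\begin{equation}\label{dec}
\pi=\bigoplus_{d \in D} T_d \otimes \s,
\end{equation}
where each summand is a copy of $\s$.

For $K \subset S_0$, let $A_K \subset \tch_K^+$ be the subalgebra spanned by
the $T_u$ with $u \in W_K(1)$. It commutes with $\th_K$. If
$s \in S_0(1) \smallsetminus K(1)$, then $\<\l_K, \a_s^\vee\>>0$, so
$\l_K s<\l_K$ and $\th_K T_s \in \kk[Z] \th_K$. Hence
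$\th_K T_d \in A_K \th_K$ for $d \in D$, and
\[
\th_K^n \pi \subset A_K (1 \otimes \th_K^n \s) \qquad (n \ge 1).
\]
For $K=J$ this gives $\pi_J=1 \otimes \s$. If there is some
$s \in J \smallsetminus K$, then the factor $\th_s=T^J_{\l_s}$ of $\th_K$ is
nilpotent on $\s$ by Lemma \ref{test}, and so $\pi_K=0$.
\end{proof}

\subsection{Proof of Theorems \ref{simple} and \ref{B}}
Part (1) follows from Lemma \ref{ind} and the exactness of the functors
$M \mapsto M_K$. It shows that $L=L(J, \s)$ determines $(J, \s)$: the set $J$
is the smallest one with $L_J \neq 0$, and $\s \cong L_J$.

Let $L$ be any simple module, and choose $J$ minimal with $L_J \neq 0$. For
$s \in J$, the element $\th_{J \smallsetminus \{s\}}=\th_s \th_J$ is nilpotent
on $L$, so $\th_s$ is nilpotent on $L_J$. By Lemma \ref{test}, $L_J$ is a rigid
$\tch_J$-module. Let $\s \subset L_J$ be a simple submodule. The inclusion
$\s \subset L$ induces a surjection $\pi(J, \s) \to L$. Since $L_J \neq 0$, we
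get $L \cong L(J, \s)$. This proves (2).

If $L(K, \s')$ is a composition factor of $\pi(J, \s)$, then
$\pi(J, \s)_K \neq 0$, so $K \supseteq J$. Together with (1), this proves (3).

Thus the endomorphism of $R(\tch)$ sending $L(J, \s)$ to $\pi(J, \s)$ is
unipotent, and the $\pi(J, \s)$ form a $\ZZ$-basis. By Proposition \ref{rigid}
for the algebras $\tch_J$, this is Theorem \ref{B}. \qed

\section{The trace criterion}

\begin{thm}\label{trace}
Let $M \in R(\tch)_\kk$. Then $\Tr(\overline{\tch}^{nrig}, M)=0$ if and only if
every constituent of $M$ is rigid.
\end{thm}

\subsection{}
The next two lemmas supply all the minimal length elements that we need.

\begin{lem}\label{cox}
Let $\t \in \Omega$ normalize a spherical subset $\G \subset S_\aff$. Let
$u=s_1 \cdots s_r$, where $s_1, \dots, s_r$ represent the $\t$-orbits in $\G$.
Then $u \t$ has minimal length in its conjugacy class in $\tW$.
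\end{lem}

\begin{proof}
Let $f(w)$ be the dimension of the fixed space of $\bar w$ in $X_\RR$. This is
a class function, and multiplication by a reflection changes it by at most one.
Since $\Omega$ is abelian, every conjugate of $u \t$ lies in $W_\aff \t$, and
so has length at least $f(\t)-f(u \t)$. We show that this number is $r$.

Let $U$ be the space with basis $(\a_s)_{s \in \G}$. The map $\bar \t$ permutes
this basis, so its fixed space in $U$ has dimension $r$. As $\bar u$ is trivial
on $U^\perp$, it suffices to show that $\bar u \bar \t$ fixes no nonzero
$v \in U$. If $\bar u \bar \t v=v$, then
\[
v-\bar \t v=v-\bar s_r \cdots \bar s_1 v=\sum_{i=1}^r b_i \a_{s_i}, \qquad
b_i=\<\bar s_{i-1} \cdots \bar s_1 v, \a_{s_i}^\vee\>.
\]
The coordinates of $v-\bar \t v$ add up to zero on each orbit, so all $b_i$
vanish. Then $v$ is fixed by $\bar \t$ and orthogonal to every $\a_{s_i}$. So
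it is orthogonal to $U$, and $v=0$.
\end{proof}

\begin{lem}\label{min}
If $x \in \tW_J^+$ minimizes $\ell_J$ on its conjugacy class in $\tW_J$, then
it minimizes $\ell$ on its conjugacy class in $\tW$.
\end{lem}

\begin{proof}
Let $g \in \tW$ and $C=g C_0$. Choose $h \in \tW_J$ with $C \subset h C_J$, and
put $\l=x(0)$. Counting the hyperplanes between $C$ and $x C$, we get
\[
\ell(g\i x g)=\ell_J(h\i x h)
+\sum_{\a \in R^+ \smallsetminus R_J} |k_\a(x C)-k_\a(C)|.
\]
We have $k_\a(x C)=\<\l, \a^\vee\>+k_{\bar x\i \a}(C)$, and $\bar x$ permutes
$R^+ \smallsetminus R_J$. Dropping the absolute values therefore gives
\[
\ell(g\i x g) \ge \ell_J(x)+\sum_{\a \in R^+ \smallsetminus R_J} \<\l, \a^\vee\>
=\ell(x). \qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{trace}}
Let $L$ be a simple rigid module. By Proposition \ref{rigid} it is the sum of
its eigenspaces. So for $u \in W_\aff(1)$ and $\t \in \Omega(1)$,
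\begin{equation}\label{tr}
\Tr(T_{u \t}, L)=\sum_{\Xi={}^\t \Xi} \Xi(T_u) \Tr(T_\t, L^\Xi).
\end{equation}
If the term of $\Xi$ is nonzero, then $\G_\Xi$ is spherical and $\t$-stable,
and $u \in W_{\G_\Xi}(1)$. The powers of $u \t$ then lie in
$W_{\G_\Xi}(1) \Omega(1)$ and have bounded length, so $\nu_{u \t}$ is central.
This proves the ``if'' part.

Conversely, suppose that $M$ has a non-rigid constituent. Write
$M=\sum_i m_i L(J_i, \s_i)$, with distinct pairs $(J_i, \s_i)$ and
$m_i \in \kk^\times$. Let $J$ be minimal among the $J_i$. As $L(S_0, \s)=\s$ is
rigid, we have $J \neq S_0$. By Theorem \ref{simple}(1),
\[
N:=M_J=\sum_{J_i=J} m_i \s_i.
\]

We first work in $\tch_J$. Among the characters of $\ch_J$ that occur in the
constituents of $N$, choose $\Xi$ with $\G=\G_\Xi$ maximal. By Proposition
\ref{rigid}, the nonzero spaces $\s_i^\Xi$ are pairwise non-isomorphic
irreducible representations of the stabilizer of $\Xi$ in $\Omega_J(1)$. Their
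characters are linearly independent, so this stabilizer contains an element
$\t$ with $\Tr(T^J_\t, N^\Xi) \neq 0$. Let $u \in W_\G(1)$ lift a product of
representatives of the $\t$-orbits in $\G$. By \eqref{tr}, for $z \in Z$,
\[
\Tr(T^J_{z u \t}, N)
=\sum_{\Xi'={}^\t \Xi'} \Xi'(z) \, \Xi'(T^J_u) \Tr(T^J_\t, N^{\Xi'}).
\]
If the term of $\Xi'$ is nonzero, then $\G_{\Xi'}$ is $\t$-stable and meets
every $\t$-orbit in $\G$, so $\G_{\Xi'}=\G$ by maximality. These $\Xi'$
therefore have distinct restrictions to $Z$, and $\Xi$ is one of them. By the
linear independence of the characters of $Z$, some $x=z u \t$ satisfies
$\Tr(T^J_x, N) \neq 0$.

We now return to $\tch$. By Lemma \ref{cox}, $x$ minimizes $\ell_J$ on its
conjugacy class in $\tW_J(1)$. So does $x \l_J^n$, because $\l_J$ is central
and $\ell_J(\l_J)=0$. For $n \gg 0$, this element lies in $\tW_J^+(1)$, and
hence in $\tW(1)_{\min}$ by Lemma \ref{min}. Its Newton point $\nu_x+n \l_J$ is
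not central for $n \gg 0$, since $J \neq S_0$. Thus the image of $T_{x \l_J^n}$
lies in $\overline{\tch}^{nrig}$ for $n \gg 0$.

For such $n$ we also have $T_{x \l_J^n} \in \tch_J^+ \th_J$. So in each
constituent of $M$, this element is nilpotent on the summand where $\th_J$ is
nilpotent. Therefore
\[
\Tr(T_{x \l_J^n}, M)=\Tr(T^J_x \th_J^n, N) \qquad (n \gg 0).
\]
The operator $\th_J$ is invertible on the finite dimensional space
$\bigoplus_{J_i=J} \s_i$. So for any $n_1$, the identity of this space is a
linear combination of the $\th_J^n$ with $n \ge n_1$. As
$\Tr(T^J_x, N) \neq 0$, the displayed trace is nonzero for arbitrarily large
$n$. Hence $\Tr(\overline{\tch}^{nrig}, M) \neq 0$. \qed

\subsection{Proof of Theorem \ref{A}}
Condition (2) says that the traces of both $M$ and ${}^\iota M$ vanish on
$\overline{\tch}^{nrig}$. By Theorem \ref{trace}, this holds if and only if $L$
and ${}^\iota L$ are rigid for every constituent $L$ of $M$. By Theorem
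\ref{ss}, this is equivalent to (1). Since the modules $I(\Xi, V)$ are simple,
it is also equivalent to (3). \qed

\end{document}
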